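\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\isom}{\operatorname{isom}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\FTop}{\mathrm{F}/\mathrm{Top}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\MCG}{\mathcal{H}}

\begin{document}

\title{Isometries of elliptic manifolds in all dimensions}
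\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the isometry groups of the closed manifolds of constant
positive curvature in every dimension, and determine which groups of path
components are realized by finite groups of isometries. McCullough showed
that in dimension~$3$ the isometry group always splits over its group of
components. We prove that this holds for all elliptic $n$-manifolds if and
only if $n$ is even or $(n+1)/2$ is squarefree. In every other dimension
there is an isometric mapping class of prime order for which Nielsen
realization fails, even by homeomorphisms. We also determine when there is
an invariant linear Seifert fibering, and compare the group of components
with the mapping class group.
\end{abstract}

\maketitle

\section*{Introduction}

By an elliptic manifold we mean a closed connected Riemannian manifold $M$
of dimension $n\geq2$ and constant curvature~$1$. For $n=3$,
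McCullough~\cite{M} calculated the isometry group $\Isom(M)$. He found its
identity component $\isom(M)$ and its group of components $\Is(M)$, and saw
case by case that $\Isom(M)$ is their semidirect product. He then determined
when there is an invariant Seifert fibering, and verified that $\Is(M)$ is
the mapping class group. Together with the splitting, this gave a Nielsen
realization theorem.

The $3$-dimensional theory has since been carried much further. Mecchia and
Seppi~\cite{MS} extended the calculation and the theorem on mapping classes
to orientable spherical $3$-orbifolds. After work of Hatcher~\cite{Ha} and
others (see~\cite{HKMR}), Bamler and Kleiner~\cite{BK} completed the proof
that $\Isom(M)\to\Diff(M)$ is a homotopy equivalence, and Chow and
Li~\cite{CL} proved the orbifold version.

In this paper we remove the restriction on the dimension. The groups
$\isom(M)$ and $\Is(M)$ are given for all elliptic manifolds by
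theorem~\ref{thm:isometries} and table~\ref{tab:blocks}. Our main results
concern the extension of the one by the other. Theorem~\ref{thm:dimensions}
says that \emph{$\Isom(M)\to\Is(M)$ splits for every elliptic $n$-manifold
if and only if $n$ is even or $(n+1)/2$ is squarefree}. So the realization
theorem of~\cite{M} persists in dimensions $5$, $9$, $11$, $13$,
$19,\dots$, and fails in dimensions $7$, $15$, $17$, $23,\dots$.
Theorem~\ref{thm:criterion} gives a necessary and sufficient condition, for
each $M$ and each subgroup of $\Is(M)$, that the subgroup be realized by
isometries. Outside five families of fundamental groups, this is equivalent
to realization by homeomorphisms, and to the vanishing of a single
cohomology class.

We rely on Wolf's classification of the fundamental groups~\cite{Wolf}, in
the form given by Allcock~\cite{Al}. The description of $\isom(M)$ is a
standard consequence of Schur's lemma. Our formula for $\Is(M)$ organizes
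information of a kind found in~\cite[Chapter~7]{Wolf}, where the action of
automorphisms on representations is tabulated, and in work of
Golasi\'nski and Gon\c{c}alves on automorphism groups, such as~\cite{GG}.
Using the nonexistence of a group extension to obstruct Nielsen realization
is an idea of Raymond and Scott~\cite{RS}, who applied it to nilmanifolds.
We know of no earlier version of theorems~\ref{thm:criterion}
and~\ref{thm:dimensions} beyond dimension~$3$.

In section~\ref{sec:fiberings} we find which groups of components preserve
a linear Seifert fibering. In section~\ref{sec:mapping} we use classical
rigidity and surgery theorems to identify $\Is(M)$ with the group of
homotopy classes of homeomorphisms when $\abs{\pi_1(M)}>2$, and with the
group of pseudo-isotopy classes when moreover $n\geq5$ and
$\abs{\pi_1(M)}$ is odd. The corresponding statement for smooth isotopy
classes is false in general.

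\section{Isometries}
\label{sec:isometries}

Write $M=S(V)/G$, where $S(V)$ is the unit sphere of $V=\R^{n+1}$ and the
finite group $G\subset\Or(V)$ acts freely on it. Then
$\Isom(M)=\Norm(G)/G$, the normalizer being taken in $\Or(V)$. We wish to
understand the sequence
\begin{equation*}
1\longrightarrow\isom(M)\longrightarrow\Isom(M)\longrightarrow
\Is(M)\longrightarrow1\ .\tag{$*$}
\end{equation*}
If $\abs{G}\leq2$, as is always the case for even $n$, then $\Isom(M)$ is
$\Or(n+1)$ or $\Or(n+1)/\{\pm1\}$. Either this group is connected, or a
reflection splits~($*$). So except in theorem~\ref{thm:dimensions}, we
assume from now on that $\abs{G}>2$ and $n=2k-1$.

A representation, or its character, is \emph{free} if no nontrivial group
element fixes a nonzero vector. We write $C_q$ for the cyclic group of
order $q$, $\Z_q^*$ for the group of units modulo $q$, and $\Z_q^*(e)$ for
the subgroup of units congruent to $1$ modulo a divisor $e$ of $q$.
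Conjugation by $h$ is $c_h$, and $Z(G)$ is the center of~$G$. If $\abs{G}$
is even, the only involution in $G$ is the antipodal map~$-1$.

\subsection{The groups and their free characters}

Let $T_{24}^*$, $O_{48}^*$ and $I_{120}^*$ be the binary polyhedral groups.
We need the following related groups.
\begin{itemize}
\item For $q\geq4$ a power of $2$, the quaternion group
$Q_{2q}=\langle x,y\mid y^q=1,\ x^2=y^{q/2},\ xyx^{-1}=y^{-1}\rangle$.
\item For $q\geq3$ a power of $3$, the group $T_{8q}^*$ of pairs in
$T_{24}^*\times C_q$ with equal images in $C_3$, and the group $O_{16q}^*$
of pairs in $O_{48}^*\times D_{2q}$ with equal images in $S_3$. Here
$D_{2q}$ is dihedral of order~$2q$.
\item The group $J_{240}^*$ generated by $I_{120}^*$ and an element with
square $-1$ that induces an outer automorphism of $I_{120}^*$.
\end{itemize}
The classification \cite[Theorem~1.1]{Al} says that the groups with a free
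representation are the semidirect products
\[
G=C_a\rtimes_\rho H,\qquad H=C_b\times B,\qquad \rho\colon H\to\Z_a^*,
\]
in which $B$ is trivial or one of the groups just named, the numbers $a$,
$b$ and $\abs{B}$ are pairwise coprime, $\rho$ is trivial on all elements of
prime order, and $\rho$ is nontrivial on each nontrivial Sylow subgroup of
$C_b$. (We have absorbed a cyclic Sylow $2$-subgroup into $C_a$ if it is
central, and into $C_b$ otherwise.)

Put $d=\abs{\rho(C_b)}$, $b_0=b/d$ and $B_0=B\cap\ker\rho$. The numbers $b$,
$d$ and $b_0$ have the same prime divisors, and the centralizer of $C_a$ in
$G$ is $G_0=C_a\times C_{b_0}\times B_0$. Define
\[
\Aut_\rho(B)=\{\beta\in\Aut(B)\mid\rho\beta=\rho\},\qquad
\Omega=\Aut_\rho(B)/\{c_h\mid h\in B_0\}.
\]

\begin{table}
\begin{footnotesize}
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|r|l|l|l|l|l|c|}
\hline
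&$B$&$B_0$&$\Omega$&$\Gamma_B$&$K$&$\psi(1)$\\
\hline\hline
1&$1$&$1$&$1$&$1$&$1$&1\\ \hline
2&$Q_8$&$B$&$S_3$&$1$&$S_3$&2\\
3&$Q_{2q}$, $q\geq8$&$B$&$(\Z_q^*/{\pm1})\times C_2$&$\Z_q^*/{\pm1}$&$C_2$&2\\
4&$Q_{2q}$&$\langle y\rangle$&$\Z_q^*\times C_2$&$\Z_q^*$&$C_2$&1\\
5&$Q_{2q}$, $q\geq8$&$\langle x,y^2\rangle$&$(\Z_q^*/{\pm1})\times C_2$&
 $\Z_{q/2}^*/{\pm1}$&$C_2\times C_2$&2\\
6&$Q_{2q}$&$\langle y^2\rangle$&$\Z_q^*\times C_2$&$\Z_{q/2}^*$&$C_2\times C_2$&1\\ \hline
7&$T_{24}^*$&$B$&$C_2$&$1$&$C_2$&2\\
8&$T_{8q}^*$, $q\geq9$&$B$&$\Z_q^*$&$\Z_q^*$&$1$&2\\
9&$T_{8q}^*$, $q\geq9$&$Q_8\times C_{q/e}$&$\Z_q^*(e)\times C_3$&$\Z_{q/e}^*$&
 $C_{(e,q/e)}\times C_3$&2\\ \hline
10&$O_{48}^*$&$B$&$C_2$&$C_2$&$1$&2\\
11&$O_{16q}^*$, $q\geq9$&$B$&$(\Z_q^*/{\pm1})\times C_2$&$\Z_q^*/{\pm1}$&$C_2$&4\\
12&$O_{48}^*$&$T_{24}^*$&$C_2\times C_2$&$1$&$C_2\times C_2$&2\\
13&$O_{16q}^*$, $q\geq9$&$T_{8q}^*$&$\Z_q^*\times C_2$&$\Z_q^*$&$C_2$&2\\ \hline
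14&$I_{120}^*$&$B$&$C_2$&$C_2$&$1$&2\\
15&$J_{240}^*$&$B$&$C_2$&$1$&$C_2$&4\\
16&$J_{240}^*$&$I_{120}^*$&$C_2\times C_2$&$C_2$&$C_2$&2\\ \hline
\end{tabular}
\end{footnotesize}
\bigskip
\caption{The pairs $(B,B_0)$ (in row 9, $e\mid q$ and $1<e<q$)}
\label{tab:blocks}
\end{table}

\begin{proposition}\label{prop:table}
The free irreducible complex characters $\psi$ of $B_0$ are permuted simply
transitively by the Galois group $\Gamma_B$ of their field of values.
The group $\Omega$ acts on them through a homomorphism
$\kappa_B\colon\Omega\to\Gamma_B$, with kernel $K$. The possibilities are
those of table~\ref{tab:blocks}. In each row $\kappa_B$ is the natural map
on the first factor of $\Omega$, and is trivial on the second.
\end{proposition}

\begin{proof}
The subgroup $B_0$ contains the commutator subgroup and all elements of
prime order. Up to automorphisms of $B$, this leaves the listed pairs.

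\smallskip\noindent{\sl Case I.} $B=Q_{2q}$.
The free irreducible characters of $B$ are induced from the faithful linear
characters of $\langle y\rangle$, taken up to inversion. The same
description applies to $\langle x,y^2\rangle\cong Q_q$ when $q\geq8$. Row~2
follows from $\Aut(Q_8)=S_4$. In the other rows $\Aut_\rho(B)$ consists of
the maps
\[
\beta_{s,j}\colon\ y\mapsto y^s,\quad x\mapsto xy^j
\qquad(s\in\Z_q^*),
\]
with $j$ arbitrary in rows 3 and 4, and $j$ even in rows 5 and~6. The map
$\beta_{s,j}$ acts on the $\psi$ as the Galois automorphism $s$. Since
$c_x=\beta_{-1,0}$ and $c_y=\beta_{1,-2}$, we obtain the stated $\Omega$.
Its factor $C_2$ records the parity of $j$ in rows 3 and 4, and of $j/2$ in
rows 5 and~6.

\smallskip\noindent{\sl Case II.} $B=T_{8q}^*=Q_8\rtimes C_q$.
An automorphism induces $\pi\in\Aut(Q_8)=S_4$ and
$t\in\Aut(B/Q_8)=\Z_q^*$, with $\operatorname{sgn}(\pi)\equiv t\bmod3$. By
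the definition of $B$, all such pairs occur. If $\pi$ and $t$ are trivial, a
generator of $C_q$ is multiplied by an element of $Z(Q_8)$, and as $q$ is
odd it is fixed. So $\Aut(B)$ is the group of these pairs, and the inner
automorphisms form $A_4\times1$. In row~9,
$\Aut_\rho(B)=A_4\times\Z_q^*(e)$ and $B_0$ induces the four-group in $A_4$.
This gives~$\Omega$.

Let $\tau$ be the rational-valued character of
$B\to T_{24}^*\subset\operatorname{SU}(2)$. A free irreducible character of
$B_0$ lies over $\tau|_{Q_8}$, so it is $\tau\theta$ for a unique linear
character $\theta$ of $B_0/Q_8$. Checking the elements of order $3$, we see
that $\tau\theta$ is free exactly when $\theta$ is trivial (for $q=3$) or
faithful (for $q\geq9$). The pair $(\pi,t)$ replaces $\theta$
by~$\theta^t$.

\smallskip\noindent{\sl Case III.} $B=O_{16q}^*$.
Let $\omega$ be the automorphism that fixes the commutator subgroup
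$T_{8q}^*$ and multiplies the other coset by $-1$. It is central in
$\Aut(B)$. The automorphisms that fix $T_{8q}^*$, modulo conjugation by
its center, form $H^1(C_2;Z(T_{8q}^*))=\langle\omega\rangle$. Choose
$h\notin T_{8q}^*$ with $h^2=-1$. The group $\Z_q^*(3)$ acts on $B$ through
the factor $D_{2q}$, fixing $h$. With $c_h$ it generates a subgroup of
$\Aut(B)$ that maps isomorphically to $\Out(T_{8q}^*)=\Z_q^*$. This gives
$\Omega$ in rows 12 and 13, and dividing by $c_h$ gives rows 10 and~11. For
$q=3$ the free irreducible characters of $B$ are the two extensions of
$\tau$, which are Galois conjugate and are interchanged by $\omega$. For
$q\geq9$ they are induced from the $\tau\theta$, with $\theta$ taken up to
inversion.

\smallskip\noindent{\sl Case IV.} $B=I_{120}^*$ or $J_{240}^*$.
We have $\Aut(I_{120}^*)=S_5$. There are two free irreducible characters of
$I_{120}^*$. They have degree $2$, are Galois conjugate, and are interchanged
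by the outer automorphism \cite[Chapter~7]{Wolf}. Both induce the unique
free irreducible character of $J_{240}^*$. Conjugation in $J_{240}^*$
realizes all of $S_5$, so $\Aut(J_{240}^*)=S_5\times\langle\omega\rangle$,
with $\omega$ defined as in Case~III.
\end{proof}

The Galois conjugacy in the next statement is known; compare~\cite{Br}.

\begin{proposition}\label{prop:Out}
Let $\Delta\cong\rho(H)$ be the group of triples $(\rho(zh),1,[c_h])$ with
$z\in C_b$ and $h\in B$, and put
$\kappa(s,t,\beta)=(s,\,t\bmod b_0,\,\kappa_B(\beta))$. Then
\[
\Out(G)=\bigl(\Z_a^*\times\Z_b^*(d)\times\Omega\bigr)/\Delta .
\]
The free irreducible characters of $G$ have degree
$\delta=d\,[B:B_0]\,\psi(1)$, and are permuted simply transitively by the
Galois group
\[
\Gamma=\bigl(\Z_a^*\times\Z_{b_0}^*\times\Gamma_B\bigr)/\kappa(\Delta).
\]
The group $\Out(G)$ acts on them through the induced homomorphism
$\kappa\colon\Out(G)\to\Gamma$, whose kernel is $C_{(d,b_0)}\times K$.
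\end{proposition}

\begin{proof}
The subgroup $C_a$ is characteristic and its complements are conjugate. So
every outer automorphism is represented by a pair
$(s,\beta)\in\Z_a^*\times\Aut(H)$, and such a pair is an automorphism
exactly when $\rho\beta=\rho$. The pairs form the subgroup
$\Z_a^*\times\Z_b^*(d)\times\Aut_\rho(B)$ of $\Aut(G)$. An element of $C_a$
normalizing $H$ is central in $G$, so the inner automorphisms in this
subgroup are the conjugations by elements of $H$. The formula for $\Out(G)$
follows.

The free irreducible characters of $G_0$ are the products of faithful linear
characters of $C_a$ and $C_{b_0}$ with a character $\psi$. The three factors
have coprime orders, so these products are permuted simply transitively by
the Galois group $\Z_a^*\times\Z_{b_0}^*\times\Gamma_B$. The stabilizer in
$G$ of a faithful character of $C_a$ is $G_0$. Hence the products induce
irreducibly to $G$, and two of them induce the same character exactly when
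they differ by an element of $\kappa(\Delta)$. Every free irreducible
character of $G$ arises in this way, and Galois conjugates of a free
character are free. This gives $\delta$, $\Gamma$ and the action.

Since $\kappa$ is injective on $\Delta$, the kernel of $\Out(G)\to\Gamma$ is
$\Z_b^*(l)\times K$, where $l=\operatorname{lcm}(d,b_0)$. As $b$ divides
$l^2$, the group $\Z_b^*(l)$ is cyclic, generated by $1+l$, and its order is
$b/l=(d,b_0)$.
\end{proof}

Note that $\Out(G)$ is abelian except in row~2, where it is the product of
an abelian group and $S_3$. Note also that $\delta$ is even when $B\neq1$,
and that $\delta=1$ only for cyclic~$G$.

\begin{lemma}\label{lem:type}
No free irreducible complex representation of $G$ is the complexification
of a real one.
\end{lemma}

\begin{proof}
A finite orthogonal group acting freely on $S^1$ or $S^3$ commutes with a
complex structure (for $S^3$, see the list in~\cite{M}). This settles
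degrees $2$ and $4$, and hence the case $a\leq2$, where $G=B$. Suppose that
$a>2$ and that we have a real form. Let $X$ be an eigenspace of $C_a$; its
dimension is $\psi(1)$. Then $\overline X=hX$ for some $h\in H$ with
$\rho(h)=-1$. So $B=1$ or $B_0\neq B$, and $\psi(1)\leq2$ by the table. Now
$X\oplus\overline X$ is a free irreducible representation of
$\langle G_0,h\rangle$, of degree $2$ or $4$, with a real form. This is
impossible.
\end{proof}

\subsection{The identity component and the group of components}

Fix a free irreducible character $\chi$ of $G$, and let $W$ be a unitary
representation affording it. By lemma~\ref{lem:type}, $W$ is irreducible as a
real representation, of dimension $2\delta$. Let $\iota\in\Gamma$ be complex
conjugation. We say that $G$ has \emph{complex type} if $\iota\neq1$, and
\emph{quaternionic type} if $\iota=1$. The commuting algebra of $W$ is then
$\C$ or $\HH$ respectively. The free irreducible real representations are
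the Galois conjugates of $W$, and are indexed by
$\Gamma/\langle\iota\rangle$.

Write $V=W_1^{m_1}\oplus\dots\oplus W_r^{m_r}$ with the $W_i$ irreducible and
distinct, so that
\begin{equation}\label{eq:k}
k=\delta\,(m_1+\dots+m_r).
\end{equation}
For $\gamma\in\Gamma$, let $\mu(\gamma)$ be the multiplicity of $\chi^\gamma$
in $V\otimes\C$. The nonzero values of $\mu$ are the $m_i$ in complex type,
and the $2m_i$ in quaternionic type.

\begin{theorem}\label{thm:isometries}
According as $G$ has complex or quaternionic type, $\isom(M)$ is
\[
\bigl(\Un(m_1)\times\dots\times\Un(m_r)\bigr)/Z(G)\quad\text{or}\quad
\bigl(\Sp(m_1)\times\dots\times\Sp(m_r)\bigr)/\{\pm1\}.
\]
The action on the fundamental group identifies $\Is(M)$ with
\[
\bigl\{\alpha\in(\Z_a^*\times\Z_b^*(d)\times\Omega)/\Delta\bigm|
\mu(\kappa(\alpha)\gamma)=\mu(\gamma)\text{ for all }\gamma\in\Gamma\bigr\}.
\]
\end{theorem}

\begin{proof}
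By Schur's lemma, the centralizer $\Cent(G)$ in $\Or(V)$ is the stated
product of unitary or symplectic groups. In particular it is connected. The
kernel of $\Norm(G)/G\to\Out(G)$ is $\Cent(G)/Z(G)$, which is therefore
$\isom(M)$. An automorphism of $G$ is induced by $\Norm(G)$ exactly when it
preserves the character of $V$. Now apply proposition~\ref{prop:Out}.
\end{proof}

For $k=2$ this returns the groups $\isom(M)$ and $\Is(M)$ of~\cite{M}. For
instance, $Q_8\times C_a$ with $a>1$ belongs to row~2, $\mu$ is supported on
$\{1,\iota\}$, and $\Is(M)=\{\pm1\}\times S_3$.

\subsection{The stabilizer of an irreducible representation}

Put
\[
A_\chi=\ker\kappa=C_{(d,b_0)}\times K,\qquad
A_W=\kappa^{-1}\langle\iota\rangle .
\]
These normal subgroups of $\Out(G)$ are the stabilizers of $\chi$ and of the
real representation $W$, and equally of any of their Galois conjugates. We
have $A_\chi\subseteq A_W\subseteq\Is(M)$ and $[A_W:A_\chi]\leq2$. The group
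$\Is(M)/A_W$ permutes the $W_i$ freely and preserves their multiplicities.
Hence
\begin{equation}\label{eq:index}
[\Is(M):A_W]\ \text{ divides }\ m_1+\dots+m_r .
\end{equation}
We say that a subgroup of $\Out(G)$ \emph{lifts} if it is the isomorphic
image of a subgroup of $\Aut(G)$.

\begin{lemma}\label{lem:Sylow}
Suppose that $G$ is not cyclic, and let $p$ be a prime.
\begin{enumerate}
\item[(a)] The only noncyclic Sylow subgroups of $A_\chi$ are
$C_2\times C_2$ in rows 5, 6 and 12, and $C_{3^j}\times C_3$ in row 9 and,
when $3\mid b$, in row~2.
\item[(b)] If $p$ is odd and divides $\delta$, then $p$ divides
$\abs{Z(G)}$, $G$ has complex type, and $A_W=A_\chi$.
\item[(c)] Let $S$ be a Sylow $p$-subgroup of $A_W$ which is either
noncyclic or not contained in $A_\chi$. Then $S$ is $C_{3^j}\times C_3$ or
an elementary abelian $2$-group, $S$ lifts, and $p$ divides $\abs{Z(G)}$.
\item[(d)] If $p$ does not divide $\delta$, then every $p$-subgroup of
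$\Out(G)$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read from the table, since $b$ is prime to $\abs{K}$ except
possibly in row~2.

In (b), either $p\mid d$, or $p=3$ and we are in row~9. Accordingly $C_b$ or
$B$ contains an element of order $p$ that is central in $G$. Every
automorphism fixes it, because the elements of $\Z_b^*(d)$, respectively
$\Z_q^*(e)$, are congruent to $1$ modulo $p$. It acts on $W$ by a nonreal
scalar, so no automorphism carries $\chi$ to $\overline\chi$.

For (c), suppose first that $p$ is odd. Then $S\subseteq A_\chi$ and $p=3$.
The factor $C_3$ lifts to a subgroup of $A_4$, and the factor $C_{3^j}$ lifts
to a subgroup of $\Z_b^*(d)$ or $\Z_q^*(e)$ commuting with it. Also
$3\mid\delta$, so (b) applies.

Now let $p=2$. If $\abs{G}$ were odd, then $A_W=A_\chi$ by (b), and $S$ would
be trivial. So $-1\in Z(G)$. Since surjections between elementary abelian
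$2$-groups split, it remains to generate a Sylow $2$-subgroup of $A_W$ by the
images of commuting involutions of $\Aut(G)$.

If $B=1$, then $A_\chi$ is cyclic, so $A_W\neq A_\chi$, and $b\geq4$ is a
power of $2$ by (b). The elements of $A_W$ are represented by the pairs
$(\epsilon,t)$ with $\epsilon=\pm1$, $t\equiv1\bmod d$ and
$t\equiv\epsilon\bmod b_0$. As $\epsilon=-1$ occurs, $d=2$ or $b_0=2$. So
all these pairs have $t\equiv\pm1\bmod b/2$, and hence $t^2=1$.

If $B\neq1$, then $b$ is odd. By the proof of proposition~\ref{prop:table},
the following commuting involutions of $\Z_a^*\times\Aut_\rho(B)$ generate a
Sylow $2$-subgroup of $A_\chi$. In rows 4, 5, 6 and 12 we have multiplied a
generator of $K$ by an element of $\Delta$. In the rows not listed,
$\abs{A_\chi}$ is odd.
\[
\begin{array}{ll@{\qquad}ll}
\text{rows 2, 7:}&\text{a transposition in }S_4;&
\text{rows 5, 6:}&\rho(y),\ \beta_{1+q/2,0};\\
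\text{row 3:}&\beta_{-1,1};&\text{rows 11, 13, 15, 16:}&\omega;\\
\text{row 4:}&(\rho(x),\beta_{-1,1});&
\text{row 12:}&\omega,\ \rho(h)\ \ (h\notin B_0).
\end{array}
\]
If $A_W\neq A_\chi$ we need one more generator. By (b), $b=1$ and we are not
in row~9. In row~8, $A_\chi$ is trivial and we take $(-1,(\pi,-1))$ with
$\pi$ a transposition. In the other rows there is $h\in B$ with
$\psi\circ c_h=\overline\psi$ and $\rho(h)^2=1$: take $h=x$ in rows 4 and 6,
$h\notin B_0$ in row~13, and $h=1$ otherwise. The element
$-\rho(h)\in\Z_a^*$ has square $1$ and commutes with the involutions above.
It equals $(-1,c_h)$ modulo $\Delta$, so it carries $\chi$
to~$\overline\chi$.

For (d), note that $\abs{\Delta}$ divides $\delta$. So it suffices to lift a
Sylow $p$-subgroup of $\Omega$ to $\Aut_\rho(B)$. This subgroup is trivial
unless $p=3$ and we are in row 2, 8, 11 or 13. It then lifts to
$C_3\subset S_4$ or to $\Z_q^*(3)$.
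\end{proof}

\subsection{Realizing a group of components}

A subgroup $P\subseteq\Is(M)$ is \emph{realized} by a group of
homeomorphisms of $M$ if that group maps isomorphically onto
$P\subseteq\Out(G)$. An \emph{extension for $P$} is a group $E$ containing
$G$ as a normal subgroup, such that conjugation induces an isomorphism
$E/G\to P$. By Eilenberg and MacLane~\cite{EM}, one exists exactly when an
obstruction in $H^3(P;Z(G))$ vanishes. We put $P_\chi=P\cap A_\chi$ and
$P_W=P\cap A_W$, and write $E_\chi$ and $E_W$ for their preimages in~$E$.

We recall from \cite[Chapter~11]{Is} that the obstruction to extending $\chi$
to $E_\chi$ is a class in $H^2(P_\chi;S^1)$. It is annihilated by $m$ if
$m\chi$ extends, and its $p$-primary part vanishes if the Sylow $p$-subgroups
of $P_\chi$ are cyclic. We also use repeatedly that an extension of a finite
group with abelian kernel splits if it splits over a Sylow subgroup for each
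prime.

\begin{lemma}\label{lem:induce}
Let $E$ be an extension for $P$. If $m$ divides all the $m_i$, and $W^m$
extends to a real representation of $E_W$, then $P$ is realized by
isometries.
\end{lemma}

\begin{proof}
Galois conjugation preserves Frobenius--Schur indicators, so it takes
characters of real representations to characters of real representations.
Therefore each $W_i^m$ extends to $E_W$. Inducing to $E$ gives an extension
of the sum of the $W_j^m$ over the $P$-orbit of $W_i$. Since $V$ is a direct
sum of such orbit sums, it extends to a representation of $E$, which we may
take to be orthogonal. The resulting action of $E/G$ on $M$ realizes~$P$.
\end{proof}

If $G$ is cyclic, take $E=G\rtimes\Is(M)$. Then $E_W$ is dihedral and acts on
$W=\R^2$, so ($*$) splits and every $P$ is realized. In the remaining proofs
of section~\ref{sec:isometries} we may therefore assume that $G$ is not
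cyclic.

The next lemma removes, by a change of extension, the obstructions that come
from antilinear maps of~$W$.

\begin{lemma}\label{lem:twist}
Let $E$ be an extension for $P$, let $R\subseteq P_W$, and let
$\epsilon\colon R\to\{\pm1\}$ be a homomorphism such that each $\alpha\in R$
carries $\chi$ to $\chi$ or $\overline\chi$ according as $\epsilon(\alpha)$
is $1$ or $-1$. Assume that $\chi$ extends to the preimage of $\ker\epsilon$.
If $\epsilon$ is nontrivial, assume also that $-1\in G$ and that a Sylow
$2$-subgroup $S$ of $R$ is elementary abelian. Then there is an extension
$E'$ for $P$ such that $W$ extends to a real representation of the preimage
of $R$ in~$E'$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is nontrivial. Consider the pairs $(e,u)$, where
$e\in E$ lies over $R$ and $u$ is an isometry of $W$, linear or antilinear
according to $\epsilon(e)$, such that $ugu^{-1}=ege^{-1}$ for all $g\in G$.
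Dividing by the pairs $(g,g)$ gives an extension
\[
1\to S^1\to Y\to R\to1,
\]
and a splitting of it gives an action of the preimage of $R$ on $W$ that
extends the action of $G$. By hypothesis $Y$ splits over $\ker\epsilon$,
hence over all odd Sylow subgroups.

Choose a basis $\sigma,\nu_1,\dots,\nu_l$ of $S$ with $\epsilon(\sigma)=-1$
and $\epsilon(\nu_i)=1$. Then $\sigma,\sigma\nu_1,\dots,\sigma\nu_l$ is also
a basis. A lift to $Y$ of a member $\xi$ of this second basis acts on $S^1$
by inversion, so its square is a sign $s(\xi)=\pm1$ that does not depend on
the lift. Suppose that all these signs are $1$. Lift the $\nu_i$ to commuting
involutions $\tilde\nu_i$, and $\sigma$ to any $\tilde\sigma$. Then
$\tilde\sigma^2=(\tilde\sigma\tilde\nu_i)^2=1$, so these lifts split $Y$ over
$S$. Thus $Y$ splits.

To arrange this, recall that the commutator subgroup of $\Out(G)$ has odd
order. So there is a homomorphism $\theta\colon P\to S^1$ with
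$\theta(\xi)=s(\xi)$ on the second basis. Put
\[
E'=\{(e,z)\in E\times S^1\mid z^2=\theta(e)\}\big/\langle(-1,-1)\rangle .
\]
This is an extension for $P$, containing $G$ as the pairs $(g,1)$. If $\chi'$
extends $\chi$ over $\ker\epsilon$ in $E$, then $(e,z)\mapsto z\chi'(e)$ does
so in $E'$. If $e$ lies over $\xi$, the square of $(e,z)$ is the element
$\theta(\xi)e^2$ of $G$. So passing to $E'$ multiplies $s(\xi)$ by
$\theta(\xi)$, and all the signs become~$1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $P\subseteq\Is(M)$. Suppose that for each prime $p$, either the Sylow
$p$-subgroups of $P_\chi$ are cyclic or $p$ divides all values of $\mu$.
\textup{(}This always holds outside rows 2, 5, 6, 9 and 12.\textup{)} Then the
following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is realized by isometries.
\item[(b)] $P$ is realized by homeomorphisms.
\item[(c)] The Eilenberg--MacLane obstruction in $H^3(P;Z(G))$ vanishes.
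\end{enumerate}
If the supposition fails, then $P$ is realized by isometries if and only if
there is an extension $E$ for $P$ such that $\chi$ extends to~$E_\chi$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). The lifts to $S(V)$ of a group realizing $P$ form an
extension for $P$, so (b) implies~(c).

Let $E$ be an extension for $P$. If $\chi$ extends to $E_\chi$, apply
lemma~\ref{lem:twist} with $R=P_W$ and $\ker\epsilon=P_\chi$. Its last
hypothesis holds by lemma~\ref{lem:Sylow}(c), as it will in the applications
below. Lemma~\ref{lem:induce} with $m=1$ then gives (a). This proves the
sufficiency in the last assertion. It also shows that (c) implies (a) when
all Sylow subgroups of $P_\chi$ are cyclic.

Otherwise, by lemma~\ref{lem:Sylow}(a), they are noncyclic for exactly one
prime $p$. Assume that $p$ divides all values of $\mu$. Suppose first that
$G$ has complex type. We claim that $P_W$ has a subgroup $R$ of index $p$
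such that $R\cap P_\chi$ has cyclic Sylow subgroups. For $p=2$, the group
$P_W$ is abelian with elementary abelian Sylow $2$-subgroup, and we take the
kernel of a homomorphism to $\{\pm1\}$ that is nontrivial on $P_\chi$. For
$p=3$ we have $A_W=A_\chi$, and this group has a subgroup of index $3$ with
cyclic Sylow subgroups. Its intersection with $P_W$ has index at most $3$ and
divisible by $3$, which proves the claim. By lemma~\ref{lem:twist}, after
changing $E$ we can extend $W$ to the preimage of $R$. Inducing extends $W^p$
to $E_W$, and lemma~\ref{lem:induce} gives~(a).

If instead $G$ has quaternionic type, then $p=2$ by
lemma~\ref{lem:Sylow}(b), and $P_W=P_\chi$ is abelian with Sylow $2$-subgroup
$C_2\times C_2$. Since $\chi=\overline\chi$, we may take $R=P_W$ and let
$\epsilon$ be any nontrivial homomorphism. Its kernel has cyclic Sylow
subgroups, so the two lemmas again give~(a).

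Finally, suppose that some $\mu(\gamma)$ is prime to $p$, and that $P$ is
realized by isometries. Let $E\subset\Or(V)$ be the resulting extension. Then
$E_\chi$ preserves the $\chi^\gamma$-isotypic part of $V\otimes\C$. The
obstruction to extending $\chi^\gamma$ is thus annihilated by $\mu(\gamma)$,
and it is $p$-primary. So $\chi^\gamma$ extends to $E_\chi$, and by Galois
conjugation so does~$\chi$.
\end{proof}

The second alternative really differs from (c). Let $G=C_{105}\rtimes Q_8$,
where $x$ inverts $C_3$, $y$ inverts $C_5$, and each centralizes the other two
factors. This is in row~6, has complex type, and has $\delta=4$. Let
$P=\Z_{15}^*\cong C_2\times C_4$, acting trivially on $C_7$ and $Q_8$. Then
$P_W=P_\chi=\rho(Q_8)$, and the sum of the two members of the $P$-orbit of $W$
gives a $15$-manifold with $P\subseteq\Is(M)$. The group $E=G\rtimes P$ is an
extension for $P$. If $\chi$ extended to $E_\chi$, the subgroup
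$\{(h,\rho(h)^{-1})\}\cong Q_8$ would preserve an eigenline of $C_{105}$ and
act on it faithfully, which is absurd. Any other extension differs from $E$
by a class in $H^2(P;Z(G))$, and the obstruction changes by the image of this
class in $H^2(P_\chi;S^1)$. That image is detected by the commutator pairing.
The pairing takes values $\pm1$ on $P$, so it vanishes on the four-group
$P_\chi$, which contains a nontrivial square. Hence (c) holds but (a) does
not.

\subsection{The dimensions in which the extension splits}

\begin{proposition}\label{prop:coprime}
If $[\Is(M):A_W]$ is prime to $\delta$, then \textup{($*$)} splits. In
particular it splits when $V$ is isotypic, and when $(\delta,k/\delta)=1$.
\end{proposition}

\begin{proof}
The last sentence follows from the first, using \eqref{eq:k}
and~\eqref{eq:index}. Put $A=\Is(M)$. Let $V'$ be the sum of one copy of each
real representation in the $A$-orbit of $W$, and let $M'=S(V')/G$, so that
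$A\subseteq\Is(M')$. It suffices to realize $A$ by isometries of $M'$. For if
$E\subset\Or(V')$ is the resulting extension, then $E_W$ preserves the summand
$W$, and lemma~\ref{lem:induce} applies to~$M$.

\smallskip\noindent{\sl Case I.} $G$ has complex type.
Here $\isom(M')$ is a torus, so we need only realize each Sylow $p$-subgroup
$S$ of $A$. By lemma~\ref{lem:induce}, it is enough to find an extension $E$
for $S$ such that $W$ extends to~$E_W$.

Suppose that $p\nmid\delta$. By lemma~\ref{lem:Sylow}(d) we may take
$E=G\rtimes S$. We have $S_W=S_\chi$: this is clear for odd $p$, and for $p=2$
it follows from lemma~\ref{lem:Sylow}(b), since $\delta>1$ is odd. The unitary
maps of $W$ that induce the automorphisms in $S_\chi$ form a projective
representation of this $p$-group. Taking determinants shows that its class is
annihilated by $\delta$. So the class is trivial, and $W$ extends to
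$G\rtimes S_\chi$.

Suppose that $p\mid\delta$. By hypothesis $S$ is then a Sylow subgroup of
$A_W$, and we construct $E$ inside $\Or(W)$. If $S$ is cyclic and lies in
$A_\chi$, choose a unitary $u$ that normalizes $G$ and induces a generator.
Then $u^{\abs{S}}\in S^1\cdot G$, and after multiplying $u$ by a scalar we
have $u^{\abs{S}}\in G$. Take $E=\langle G,u\rangle$.

Otherwise lemma~\ref{lem:Sylow}(c) applies. Regard $S$ as a subgroup of
$\Aut(G)$, and choose a basis of this abelian group with at most one member
outside $A_\chi$. Induce the members in $A_\chi$ by unitary maps $u_i$, scaled
to have the same orders. Induce the remaining member, if there is one, by an
antiunitary map $v$; in that case $p=2$. The commutator of any two of these
maps is a scalar. It is a $p$-th root of unity, because one of the two is a
linear map of order $p$. Also $v^2$ is a scalar commuting with $v$, so
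$v^2=\pm1$. All these scalars lie in $G$, since $p$ divides $\abs{Z(G)}$.
Hence the $u_i$ and $v$ satisfy the defining relations of $S$ modulo $G$, and
with $G$ they generate the required~$E$.

\smallskip\noindent{\sl Case II.} $G$ has quaternionic type.
Give each summand of $V'$ a $G$-invariant structure of $\HH$-module.
Quaternionic representations are determined by their characters, so every
element of $A$ is induced by an $\HH$-linear isometry of $V'$. Let $N$ be the
group of $\HH$-linear isometries that normalize $G$ and induce elements of
$A$. Those that centralize $G$ act by $\pm1$ on each summand, so the kernel of
$N/G\to A$ is an abelian $2$-group. It suffices to split this map over a Sylow
$2$-subgroup $S$.

Since $\delta$ is even, $S\subseteq A_W$. The $\HH$-linear isometries of $W$
that normalize $G$ and induce elements of $S$ form an extension $E$ for $S$,
since the only ones centralizing $G$ are $\pm1\in G$. The Galois conjugates of
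this representation of $E$ have Frobenius--Schur indicator $-1$. So they are
again quaternionic, and among them are extensions of all the summands of $V'$.
Their sum gives a homomorphism $E\to N$, and hence the splitting.
\end{proof}

\begin{theorem}\label{thm:dimensions}
Let $n\geq2$. The sequence \textup{($*$)} splits for every elliptic
$n$-manifold if and only if $n$ is even or $(n+1)/2$ is squarefree. If $n$ is
odd and $p^2$ divides $(n+1)/2$ for a prime $p$, then there is an elliptic
$n$-manifold $M$ with a subgroup of order $p$ in $\Is(M)$ that is not realized
by homeomorphisms.
\end{theorem}

\begin{proof}
We have already dealt with $\abs{G}\leq2$. If $k=(n+1)/2$ is squarefree, then
$(\delta,k/\delta)=1$, and proposition~\ref{prop:coprime} applies.

Suppose that $p^2\mid k$. Choose a prime $a\equiv1\bmod p^2$ and an element
$s\in\Z_a^*$ of order $p^2$. Let $G=C_a\rtimes C_{p^2}$, where a generator $z$
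of $C_{p^2}$ acts by $s^p$. This group is in row~1, with $d=b_0=\delta=p$, and
$Z(G)=\langle z^p\rangle$. Let $\alpha$ be the automorphism that acts by $s$
on $C_a$ and sends $z$ to $z^{1+p}$. It is not inner, since it acts
nontrivially on $G/C_a$, and $\alpha^p=c_z$. Let $V$ be the sum of $k/p^2$
copies of
\[
W\oplus\alpha^*W\oplus\dots\oplus(\alpha^{p-1})^*W .
\]
This is a free representation of real dimension $2k$, and $\alpha$ defines an
element of order $p$ in $\Is(M)$.

If the subgroup it generates were realized, there would be an extension $E$
for it. Choose $e\in E$ inducing exactly $\alpha$. Then $e^p$ lies in $G$ and
induces $c_z$, so $e^p\in z\,Z(G)$ generates $\langle z\rangle$. But $e$
commutes with $e^p$, whereas $\alpha(z)\neq z$.
\end{proof}

For $p=2$, $a=5$ and $k=4$, this is a quotient of $S^7$ by the binary dihedral
group of order $20$. Its isometry group is a nonsplit extension with
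$\isom(M)=\SO(4)$ and $\Is(M)=C_2\times C_2$.

\section{Seifert fiberings}
\label{sec:fiberings}

Call a Seifert fibering of $M$ \emph{linear} if it lifts to the orbits on
$S(V)$ of a circle subgroup $\{\exp(tX)\}$ of $\Or(V)$, with $X$ invertible.
It is a \emph{Hopf fibering} if we can take $X^2=-1$. We consider only linear
fiberings here. An element $f\in\Or(V)$ permutes the orbits exactly when every
nonzero vector is an eigenvector of $X^{-1}fXf^{-1}$, that is, when
$fXf^{-1}=\pm X$. In that case $f$ also preserves $J=X(-X^2)^{-1/2}$ up to
sign. So a group of isometries that preserves a linear fibering preserves a
Hopf fibering.

\begin{theorem}\label{thm:fiberings}
Let $P\subseteq\Is(M)$, and let $N$ be its preimage in $\Norm(G)$. The group
$N/G\subseteq\Isom(M)$ preserves a linear Seifert fibering if and only if $G$
has a subgroup $G^+$ of index at most $2$ such that
\begin{enumerate}
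\item[(a)] $G^+$ is normal in $N$, and
\item[(b)] no square of an element of $N$ carries a free irreducible character
of $G^+$ to its complex conjugate. \textup{(}In particular, $G^+$ has complex
type.\textup{)}
\end{enumerate}
\end{theorem}

\begin{proof}
Given $G^+$, proposition~\ref{prop:Out} shows that $N$ acts on its free
irreducible characters through a homomorphism to an abelian group $\Gamma^+$
that acts simply transitively. Let $D\subseteq\Gamma^+$ be generated by the
image and by complex conjugation $\iota$. By (b), $\iota$ is not a square in
$D$, so there is a homomorphism $\epsilon\colon D\to\{\pm1\}$ with
$\epsilon(\iota)=-1$. Choose signs $s(\varphi)$ for these characters with
$s(\varphi^\gamma)=\epsilon(\gamma)s(\varphi)$ for $\gamma\in D$. Let $J$ act
by $s(\varphi)i$ on the $\varphi$-isotypic part of $V\otimes\C$. This is an
orthogonal complex structure on $V$, and $N$ preserves it up to sign.

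Conversely, suppose that $N$ preserves $\pm J$. Let $G^+$ be the centralizer
of $J$ in $G$, so that (a) holds. The connected group $\Cent(G)\subseteq N$
commutes with $J$, and it spans the commuting algebra of $G$. So on the
isotypic part $\chi^\gamma\otimes\C^{\mu(\gamma)}$ we have
$J=J_\gamma\otimes1$. If $G^+=G$, then $J_\gamma=\pm i$. Otherwise the two
eigenspaces of $J_\gamma$ are interchanged by $G$, and $\chi^\gamma$ is induced
from each. As representations of $G^+$ they are then irreducible and
inequivalent, and they occur in no other irreducible representation of $G$. In
either case $J$ is a scalar $\pm i$ on each $G^+$-isotypic part of
$V\otimes\C$. It takes opposite values on conjugate parts, and it commutes with
all squares in $N$. This proves (b) for the characters that occur in $V$, and
hence for all their Galois conjugates.
\end{proof}

Taking $P=1$, we see that $\isom(M)$ preserves a linear fibering exactly when
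$G$ or a subgroup of index $2$ has complex type. By lemma~\ref{lem:Sylow}(b),
all of $\Isom(M)$ preserves one whenever $\delta$ is not a power of $2$. For a
lens space, it does so exactly when $-1$ is not a square in
$\Is(M)\subseteq\Z_a^*$. In dimension $3$ the theorem recovers, for linear
fiberings, the exceptions with $\abs{G}>2$ found in~\cite{M}. These are
$T_{24}^*$, $O_{48}^*$ and $I_{120}^*$ for $\isom(M)$, and in addition $Q_8$
and the lens spaces with orientation-reversing isometries for $\Isom(M)$.

\section{Mapping class groups}
\label{sec:mapping}

We now interpret $\Is(M)$ topologically, still assuming that $\abs{G}>2$.
Write $\MCG(M)=\pi_0(\Diff(M))$. The first statement is essentially de Rham's
rigidity theorem~\cite{dR}.

\begin{proposition}\label{prop:homotopy}
The group $\Is(M)$ maps isomorphically to the group of homotopy classes of
homeomorphisms of $M$. Consequently $\MCG(M)$ is the semidirect product of its
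subgroup of homotopically trivial classes with $\Is(M)$.
\end{proposition}

\begin{proof}
Injectivity follows from theorem~\ref{thm:isometries}. Let $f$ be a
homeomorphism inducing $\alpha\in\Aut(G)$. For $g\in G$, a lift of $f$ gives a
homeomorphism of lens spaces
$S(V)/\langle g\rangle\to S(V)/\langle\alpha(g)\rangle$ taking $g$ to
$\alpha(g)$. Homeomorphisms are simple homotopy equivalences~\cite{Ch}.
Generators that correspond under a simple equivalence of lens spaces have the
same rotation angles, up to order and sign \cite[\S30]{Co}. So $\alpha$
preserves the character of $V$, and after composing with an isometry we may
assume that $\alpha$ is the identity.

By Olum~\cite{Ol}, two self-maps of $M$ inducing the identity on $G$ have
degrees congruent modulo $\abs{G}$, and are homotopic if the degrees are equal.
As $\deg f=\pm1$ and $\abs{G}>2$, $f$ is homotopic to the identity. (This step
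is the one used in~\cite{M} for $n=3$.)
\end{proof}

Above dimension $3$ the homotopically trivial classes need not be trivial. For
example, let $n=7$ and let $\abs{G}$ be odd. Take a diffeomorphism supported in
a disc that represents the exotic $8$-sphere, which has order $2$. It lifts to
a product of $\abs{G}$ copies of itself on $S^7$, which is again exotic. So it
is not smoothly isotopic to an isometry. Hsiang and Jahren~\cite{HJ} analyzed
$\MCG(M)$ for lens spaces of odd order by surgery. In the topological category
and up to pseudo-isotopy, surgery gives a bijection for all groups of odd
order.

\begin{theorem}\label{thm:pseudo}
If $n\geq5$ and $\abs{G}$ is odd, then $\Is(M)$ maps isomorphically to the
group of pseudo-isotopy classes of homeomorphisms of~$M$.
\end{theorem}

\begin{proof}
By proposition~\ref{prop:homotopy}, we must show that a homeomorphism homotopic
to the identity is pseudo-isotopic to it. A homotopy gives a simple
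self-equivalence of $M\times I$ that is a homeomorphism on the boundary. So it
suffices to show that the structure set is a point in the topological surgery
sequence \cite{Wall,KS}
\[
L^s_{n+2}(\Z G)\to\mathcal{S}(M\times I\text{ rel }\partial)\to
[\Sigma(M_+),\FTop]\to L^s_{n+1}(\Z G).
\]
The first term vanishes, since $n+2$ and $\abs{G}$ are odd~\cite{Bak}. Recall
that $\pi_i(\FTop)=L_i(\Z)$ for $i>0$, and that this is $0$ for odd $i$ and
$\Z$ or $\Z/2$ for even~$i$.

Let $M_0$ be $M$ with an open disc removed. Its cohomology agrees with that of
$G$ in degrees at most $n-2$, and vanishes in degrees at least $n$. The Sylow
subgroups of $G$ are cyclic of odd order, so $M_0$ has no cohomology in odd
degrees with coefficients in $\Z$ or $\Z/2$. By obstruction theory,
$[\Sigma(M_{0+}),\FTop]$ is trivial. Hence every normal invariant comes from
the top cell, that is, from an element of $L_{n+1}(\Z)$, and its surgery
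obstruction is the image of that element in $L^s_{n+1}(\Z G)$. The augmentation
shows that $L_{n+1}(\Z)\to L^s_{n+1}(\Z G)$ is injective. So only the trivial
normal invariant has zero obstruction, and the structure set is a point.
\end{proof}

Together, proposition~\ref{prop:homotopy} and theorem~\ref{thm:dimensions} show
exactly how far the Nielsen realization theorem of~\cite{M} extends for
homotopy classes.

\begin{theorem}\label{thm:Nielsen}
Let $n=2k-1\geq3$.
\begin{enumerate}
\item[(a)] If $k$ is squarefree, then every elliptic $n$-manifold $M$ with
$\abs{\pi_1(M)}>2$ has a finite group of isometries that contains exactly one
representative of each homotopy class of homeomorphisms.
\item[(b)] If $p^2\mid k$ for a prime $p$, then some elliptic $n$-manifold $M$
has an isometry whose class in $\MCG(M)$ has order $p$, but which is not
homotopic to any homeomorphism $f$ with $f^p=1$.
\end{enumerate}
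\end{theorem}

\end{document}
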